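\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonconcentration in billiards]
{A short proof of nonconcentration in partially rectangular billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hillairet--Marzuola lower bound for the mass
that a Dirichlet eigenfunction of a partially rectangular billiard carries
outside the rectangle. We extend the eigenfunction by zero and expand it in
the sine basis of the rectangle. Each coefficient solves a constant
coefficient equation whose source is controlled by a Rellich identity. The
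argument needs no non-resonance condition and gives a better exponent.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how little of an eigenfunction can lie in the wings of a
stadium-like billiard. If the billiard flow is ergodic, a density one
subsequence of eigenfunctions equidistributes \cite{GL,ZZ}. Exceptional
sequences may nevertheless exist, and the bouncing ball orbits in the
rectangular part are the natural place to look for them. Hassell \cite{Has}
showed that almost every Bunimovich stadium has an exceptional sequence. More
recently Li--Zworski \cite{LZ} found, for almost every horizontal stretching
of a stadium, eigenfunctions whose mass outside any neighbourhood of the
rectangle tends to zero.

There are limits to such concentration. By Burq--Zworski \cite{BZ}, any
neighbourhood of the closed wings carries a fixed fraction of the mass. For
the wings $W$ themselves, Burq--Hassell--Wunsch \cite{BHW} proved that an
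eigenfunction of energy $E$ in the stadium $\Omega$ satisfies
\[
\|u\|_{L^2(\Omega)}\leq CE\,\|u\|_{L^2(W)}.
\]
Hillairet--Marzuola \cite{HM} replaced the factor $E$ by $E^{(5+8\eps)/6}$
when $E$ is at distance at least $E^{-\eps}$ from the Dirichlet spectrum of
the rectangle. Their main theorem covers wings that leave the rectangle with
any order of contact $\gamma\geq 3/2$. Related bounds for quasimodes were
obtained by Christianson \cite{Chr}.

We prove the theorem of \cite{HM} by a more direct argument, which also
strengthens it. For the stadium the outcome is as follows.

\begin{thm}\label{thm:intro}
Let $\Omega$ be a Bunimovich stadium or a quarter stadium, let $R$ be its
rectangular part and let $W=\Omega\setminus R$. There are $E_0$ and $C$ such
that every Dirichlet eigenfunction $u$ of energy $E>E_0$ satisfies
\[
\|u\|_{L^2(\Omega)}\leq CE^{3/7}\|u\|_{L^2(W)}.
\]
\end{thm}

For contact of order $\gamma$ the exponent is $3/(2\gamma+3)$, again with no
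condition on the position of $E$ (Theorem \ref{thm:main}). This is at most
$1/2$ when $\gamma\geq3/2$, while the exponents of \cite{HM} all exceed $1/2$,
so their theorem follows (Corollary \ref{cor:HM}). We do not claim that our
exponent is optimal.

The proof in \cite{HM} uses a transverse basis that follows the boundary. This
leads to a comparison of two quadratic forms, to error terms in $H^{-1}$, and
to one-dimensional estimates in several regimes. We keep instead the basis of
the rectangle and extend $u$ by zero. The only error term is then the normal
derivative of $u$ on the curved side, multiplied by a basis function that
almost vanishes there. A single one-dimensional estimate, proved in the
appendix, treats all the small modes, and Chebyshev's inequality disposes of
the large ones.

Several ingredients come from earlier work. Controlling one transverse mode at
a time is the method of \cite{BZ}. The control strip of energy-dependent width
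$b$, and the threshold between large and small modes, are taken from
\cite{HM}. Bounding a normal derivative by means of a vector field goes back
to Rellich \cite{Rel} (see also \cite{HT}), and the use of a vertical field
weighted by a power of the distance to the rectangle is from \cite{BHW}. No
result of these papers is assumed below.

\section{The setting}\label{sec:setting}

Let $L$ be a function on $[-B_0,B_1]$ such that:
\begin{itemize}
\item[-] $L(x)=L_0>0$ for $x\leq0$;
\item[-] $L$ is smooth on $(0,B_1)$, with values in $[0,L_0]$;
\item[-] for some $\gamma>1$, we have $L_0-L(x)=O(x^\gamma)$ and $L'(x)=O(1)$
as $x\to0^+$.
\end{itemize}
The profiles of \cite{HM} all have these properties. There one asks in
addition that $\gamma\geq3/2$, that $L$ be non-increasing with $L'$ having a
negative limit at $B_1$, and that $L_0-L\sim c_Lx^\gamma$ and
$L'\sim-c_L\gamma x^{\gamma-1}$ at $0^+$. We set
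\begin{gather*}
\Omega=\{(x,y)\;|\;-B_0<x<B_1,\ 0<y<L(x)\},\\
R=\Omega\cap\{x\leq0\},\qquad W=\Omega\cap\{x>0\},
\end{gather*}
and consider $u\in H^1_0(\Omega)$ with $-u_{xx}-u_{yy}=Eu$.

Treating real and imaginary parts separately, we take $u$ real. A dilation
multiplies $E$ by a constant, so we also take $L_0=\pi$. We fix $b_0\in(0,1]$
such that $2b_0<B_1$ and $L\geq\pi/2$ on $[0,2b_0]$, and let $b$ be a
parameter with
\begin{equation}\label{eq:b}
E^{-1/2}\leq b\leq b_0 .
\end{equation}
Constants denoted by $C$ depend only on the billiard.

By elliptic regularity, $u$ is smooth up to the boundary in
$\{-B_0<x\leq2b_0\}$, except possibly at the junction $P=(0,\pi)$.

\section{The normal derivative}

For $0<x\leq 2b_0$ define
\[
g(x)=(u_y-L'u_x)(x,L(x)),
\]
so that $g\,dx=\p_nu\,ds$ on the curved side.

\begin{lem}\label{lem:g}
We have $\displaystyle\int_0^bx^3g^2\,dx\leq CEb^2\|u\|^2_{L^2(W)}$.
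\end{lem}

\begin{proof}
For $0<\eta<b$ let $\theta(x)$ be the positive part of $\min(x-\eta,2b-x)$. It
is supported in $[\eta,2b]$, with $\theta\leq b$ and $|\theta'|\leq1$. Testing
the equation against $\theta^2u$ gives
\begin{align*}
\int_W\theta^2|\nabla u|^2
&=E\int_W\theta^2u^2-2\int_W\theta\theta'uu_x\\
&\leq(Eb^2+2)\|u\|^2_{L^2(W)}+\frac12\int_W\theta^2|\nabla u|^2 .
\end{align*}
Since $Eb^2\geq1$, we get the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int_W\theta^2\left(|\nabla u|^2+Eu^2\right)\leq7Eb^2\|u\|^2_{L^2(W)}.
\end{equation}
The equation also gives the Rellich identity
\begin{multline}\label{eq:rellich}
\p_x\left(2\theta^3yu_xu_y\right)
+\p_y\left(\theta^3y\,(u_y^2-u_x^2+Eu^2)\right)\\
=6\theta^2\theta'yu_xu_y+\theta^3(u_y^2-u_x^2+Eu^2),
\end{multline}
which we integrate over $W$. There is no flux through $y=0$. On $y=L(x)$ we
have $u=0$ and $u_x=-L'u_y$, so the flux there is
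\[
\theta^3L\,(-2L'u_xu_y+u_y^2-u_x^2)\,dx=\theta^3L\,|\nabla u|^2\,dx .
\]
Now $g^2\leq CL|\nabla u|^2$ on this curve, and the integral of the right-hand
side of \eqref{eq:rellich} is controlled by \eqref{eq:cacc}. Hence
\[
\int_\eta^b(x-\eta)^3g^2\,dx\leq CEb^2\|u\|^2_{L^2(W)},
\]
and we let $\eta\to0$.
\end{proof}

\section{Non-concentration of the modes}

\subsection{Reduction to one dimension}

Extended by zero, $u$ belongs to $H^1_0\big((-B_0,B_1)\times(0,\pi)\big)$. For
$k\geq1$ we put
\[
u_k(x)=\int_0^\pi u(x,y)\sin ky\,dy .
\]
Then $u_k\in H^1_0(-B_0,B_1)$, $u=\frac2\pi\sum_ku_k(x)\sin ky$, and by
Plancherel's formula
\begin{equation}\label{eq:planch}
\sum_k\|u_k\|^2_{L^2(0,b)}\leq\frac\pi2\|u\|^2_{L^2(W)}.
\end{equation}
We write $u=u_-+u_+$, where $u_-$ collects the terms with $k^2\leq2E$.

\begin{lem}\label{lem:ode}
Let $f_k(x)=g(x)\sin(kL(x))$ for $x>0$ and $f_k(x)=0$ for $x\leq0$. Then
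\begin{equation}\label{eq:fk}
\|f_k\|^2_{L^1(0,b)}\leq Ck^2Eb^{2\gamma}\|u\|^2_{L^2(W)},
\end{equation}
and, in the sense of distributions on $(-B_0,b)$,
\begin{equation}\label{eq:ode}
-u_k''-(E-k^2)u_k=f_k .
\end{equation}
\end{lem}

\begin{proof}
We have $|\sin kL|\leq k(\pi-L)\leq Ckx^\gamma$, so by the Cauchy--Schwarz
inequality
\[
\|f_k\|^2_{L^1(0,b)}\leq Ck^2\int_0^bx^{2\gamma-3}\,dx\int_0^bx^3g^2\,dx .
\]
As $\gamma>1$, Lemma \ref{lem:g} gives \eqref{eq:fk}.

Let $\phi=\varphi(x)\sin ky$ with $\varphi\in C_c^\infty(-B_0,b)$. On
$\p\Omega$ this function vanishes off the curved side, so Green's formula
reads
\begin{equation}\label{eq:green}
\int_\Omega(\nabla u\cdot\nabla\phi-Eu\phi)=\int_0^bf_k\varphi\,dx .
\end{equation}
To justify it at $P$, apply it first to $(1-\zeta_r)\phi$, where
$0\leq\zeta_r\leq1$ is a smooth cutoff equal to $1$ near $P$, supported within
distance $r$ of $P$, with $|\nabla\zeta_r|\leq C/r$. Since $\phi(P)=0$, the
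gradient of $\zeta_r\phi$ stays bounded, so $\zeta_r\phi\to0$ in $H^1$ as
$r\to0$. The right-hand side converges because $f_k\in L^1$.

After an integration by parts in $y$, the left-hand side of \eqref{eq:green}
is $\int(u_k'\varphi'+(k^2-E)u_k\varphi)\,dx$. This is \eqref{eq:ode}.
\end{proof}

\subsection{Large modes}

By Plancherel's formula and the identity
$\|\nabla u\|^2_{L^2(\Omega)}=E\|u\|^2_{L^2(\Omega)}$,
\begin{equation}\label{eq:large}
\|u_+\|^2_{L^2(R)}\leq\frac1{2E}\|u_y\|^2_{L^2(R)}
\leq\frac12\|u\|^2_{L^2(\Omega)}.
\end{equation}

\subsection{Small modes}

\begin{prop}\label{prop:small}
We have
\[
\|u_-\|^2_{L^2(R)}\leq C\left(b^{-3}+E^2b^{2\gamma}\right)\|u\|^2_{L^2(W)}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:control} of the appendix to \eqref{eq:ode}. For
$k^2\leq2E$, using \eqref{eq:fk}, we get
\[
\|u_k\|^2_{L^2(-B_0,0)}\leq Cb^{-3}\|u_k\|^2_{L^2(0,b)}
+\frac{CE^2b^{2\gamma}}{1+|E-k^2|}\|u\|^2_{L^2(W)}.
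\]
The first terms are summed by \eqref{eq:planch}. For the second ones,
\[
\sum_{k\geq1}\frac1{1+|E-k^2|}\leq\sum_{k\geq1}\frac1{1+(k-\sqrt E)^2}
\leq2\sum_{j\geq0}\frac1{1+j^2}.\qedhere
\]
\end{proof}

\section{The non-concentration estimate}

It only remains to choose $b$.

\begin{thm}\label{thm:main}
Let $\Omega$ be as in Section \ref{sec:setting}. There are $E_0$ and $C$ such
that every Dirichlet eigenfunction $u$ of energy $E>E_0$ satisfies
\[
\|u\|_{L^2(\Omega)}\leq CE^{\frac3{2\gamma+3}}\|u\|_{L^2(W)}.
\]
\end{thm}

\begin{proof}
Take $b=E^{-2/(2\gamma+3)}$. Then \eqref{eq:b} holds for large $E$, and
$b^{-3}=E^2b^{2\gamma}=E^{6/(2\gamma+3)}$. By \eqref{eq:large} and Proposition
\ref{prop:small},
\begin{align*}
\|u\|^2_{L^2(\Omega)}
&=\|u_+\|^2_{L^2(R)}+\|u_-\|^2_{L^2(R)}+\|u\|^2_{L^2(W)}\\
&\leq\frac12\|u\|^2_{L^2(\Omega)}+CE^{\frac6{2\gamma+3}}\|u\|^2_{L^2(W)}.
\qedhere
\end{align*}
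\end{proof}

\begin{cor}[{\cite[Theorem 2]{HM}}]\label{cor:HM}
Let $\gamma\geq3/2$, $\eps\geq0$ and
\[
\rho=\max\left(\frac{2+\gamma+2(\gamma+1)\eps}{2\gamma+1},\,
\frac{1+2\gamma+4\gamma\eps}{4\gamma-2}\right).
\]
Then $\|u\|_{L^2(\Omega)}\leq CE^\rho\|u\|_{L^2(W)}$ for all eigenfunctions of
energy $E>E_0$. In particular this holds when $E$ is at distance at least
$c_0E^{-\eps}$ from the Dirichlet spectrum of $R$, for any $c_0>0$.
\end{cor}

\begin{proof}
We have $\rho\geq\frac{2\gamma+1}{4\gamma-2}>\frac12\geq\frac3{2\gamma+3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The quarter stadium is the case $\gamma=2$ of Theorem \ref{thm:main}. For the
whole stadium, normalize $R$ to be $[-B_0,0]\times(0,\pi)$. The even and odd
parts of $u$ with respect to the line $x=-B_0/2$ are orthogonal in
$L^2(\Omega)$ and in $L^2(W)$, so we may assume that $u$ is even or odd. Then
$u_k'$ or $u_k$ vanishes at $-B_0/2$.

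The right wing is $\{\pi-L(x)<y<L(x)\}$ with
$L(x)=\frac\pi2+(\frac{\pi^2}4-x^2)^{1/2}$, and we take $b_0=\frac12$.
Identity \eqref{eq:rellich} remains true with $y-\frac\pi2$ in place of the
factor $y$. Each of the two arcs then contributes the flux
$\theta^3(L-\frac\pi2)|\nabla u|^2\,dx$, so Lemma \ref{lem:g} holds on both.
On both we also have $|\sin ky|\leq k(\pi-L)$. Hence \eqref{eq:fk} and
\eqref{eq:ode} hold with $f_k$ a sum of two terms, one for each arc. Lemma
\ref{lem:control} with $B=B_0/2$ gives Proposition \ref{prop:small} on the
right half of $R$, hence on $R$ by symmetry, and we conclude as before.
\end{proof}

\begin{rem}
The non-resonance condition enters \cite{HM} through a one-dimensional control
constant of size $b^{-1/2}/|\sin(B_0\sqrt z)|$, where $z=E-k^2$. Our constant
$b^{-3/2}$ is worse for most $z$, but it is uniform. We can afford it because
\eqref{eq:fk} allows a much wider strip: for the stadium $b=E^{-2/7}$, against
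$b\approx E^{-(2+2\eps)/3}$ for the small modes in \cite{HM}.
\end{rem}

\appendix

\section{A one-dimensional control estimate}

\begin{lem}\label{lem:control}
Let $B>0$, $0<b\leq1$ and $z\in\RR$. Let $f\in L^1(-B,b)$ vanish on $(-B,0)$,
and let $v\in H^1(-B,b)$ be a real solution of $-v''-zv=f$ with $v(-B)=0$ or
$v'(-B)=0$. Then
\[
\|v\|^2_{L^2(-B,0)}\leq C\left(b^{-3}\|v\|^2_{L^2(0,b)}
+\frac{\|f\|^2_{L^1(0,b)}}{1+|z|}\right),
\]
where $C$ depends only on $B$.
\end{lem}

\begin{proof}
By the equation, $v'$ is absolutely continuous. Let $\omega=\sqrt z$ if
$z\geq0$ and $\omega=i\sqrt{-z}$ if $z<0$, and set $p=v'-i\omega v$.

On $[-B,0]$ we have $p'=-i\omega p$, so
$|p(x)|=|e^{-i\omega x}p(0)|\leq|p(0)|$. On this interval we also have
$|v'|^2+|\omega v|^2\leq|p|^2$. Indeed, this is an equality if $z\geq0$. If
$z<0$, then $p=v'+|\omega|v$, and $vv'\geq0$ because $v$ is a multiple of
$\sinh(|\omega|(x+B))$ or of $\cosh(|\omega|(x+B))$. Thus $|v'|$ and
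$|\omega v|$ are at most $|p(0)|$, and
\begin{equation}\label{eq:left}
(1+|\omega|)\,|v|\leq|v(0)|+(1+B)\,|p(0)|\qquad\text{on }[-B,0].
\end{equation}

If $\psi$ is smooth on $[0,b]$ and vanishes near $b$, two integrations by
parts give
\[
v'(0)\psi(0)-v(0)\psi'(0)=\int_0^b\big(f\psi+v\,(\psi''+z\psi)\big)\,dx .
\]
Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$.
Take $\psi=m(x)e^{i\omega x}$, first with $m=\chi(x/b)$ and then with
$m=x\chi(x/b)$. The left-hand side is $p(0)$ in the first case and $-v(0)$ in
the second. In both cases $|\psi|\leq1$ and
\[
|\psi''+z\psi|\leq|m''+2i\omega m'|\leq C(1+|\omega|)\,b^{-2}.
\]
By the Cauchy--Schwarz inequality,
\[
|v(0)|+|p(0)|\leq2\|f\|_{L^1(0,b)}+C(1+|\omega|)\,b^{-3/2}\|v\|_{L^2(0,b)}.
\]
Inserting this in \eqref{eq:left} and dividing by $1+|\omega|$ proves the
lemma.
\end{proof}

\end{document}
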